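# An elementary proof of uniform concentration and strong approximation for local polynomial conditional density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Cattaneo, Chandak, Jansson and Ma on local polynomial conditional density estimation: the uniform concentration bound and the Gaussian strong approximation. The argument uses no Hungarian construction, $U$-statistic inequality, decoupling or VC-type entropy bound. The Gaussian process is built from independent Poisson counts on a single grid, and the only non-elementary facts quoted are Bernstein's inequality and Kolmogorov's continuity criterion. We recover the stated approximation rate whenever that rate is bounded, and improve its power of the effective sample size when there are at least two covariates. In a narrow range of bandwidths, where the stated rate diverges, we show that the original statement is false and supply the missing term.

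## 1. Introduction

Let $z_i=(y_i,x_i)$, $1\le i\le n$, be independent and identically distributed on $[0,1]\times[0,1]^d$, where $d\ge1$. Write $F(y|x)$ for the conditional distribution function of $y_i$ given $x_i=x$. The objects to be estimated are the conditional density and its derivatives,
$$f^{(\vartheta)}(y|x)=\frac{\partial^{1+\vartheta}}{\partial y^{1+\vartheta}}F(y|x),\qquad \vartheta=0,1,2,\dots$$

Cattaneo, Chandak, Jansson and Ma [4], henceforth CCJM, estimate $f^{(\vartheta)}$ by two local polynomial regressions: one of order $\mathfrak q$ in $x$, followed by one of order $\mathfrak p\ge1+\vartheta$ in $y$. As in their theorems, both regressions use the bandwidth $h$, and $\mathfrak q=\mathfrak p-\vartheta-1$.

To describe the estimator, fix a kernel $K$ and let $L$ be its $d$-fold product. Put $K_y(u)=K((u-y)/h)$ and $L_x(b)=L((b-x)/h)$. Let $\mathbf p_y(u)$ collect the monomials $v^j/j!$, $j\le\mathfrak p$, at $v=(u-y)/h$. Let $\mathbf q_x(b)$ collect the monomials $v^\nu/\nu!$, $|\nu|\le\mathfrak q$, at $v=(b-x)/h$. With $F_Y$ and $F_X$ the marginal laws, define
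$$
\begin{aligned}
\mathbf S_y&=\frac1h\int\mathbf p_y\mathbf p_y^\intercal K_y\,dF_Y,
& w_y&=\mathbf e_{1+\vartheta}^\intercal\mathbf S_y^{-1}\mathbf p_yK_y,
& A_y\varphi&=\frac1h\int w_y\varphi\,dF_Y,\\
\mathbf S_x&=\frac1{h^d}\int\mathbf q_x\mathbf q_x^\intercal L_x\,dF_X,
& \ell_x&=\mathbf e_0^\intercal\mathbf S_x^{-1}\mathbf q_xL_x,
& B_x\psi&=\frac1{h^d}\int\ell_x\psi\,dF_X.
\end{aligned}
$$
Here $\mathbf e_j$ selects the coefficient of degree $j$. A hat on any of these objects means that $F_Y,F_X$ are replaced by the empirical laws $\widehat F_Y,\widehat F_X$. The estimator is
$$
\widehat f^{(\vartheta)}(y|x)=\frac{\widehat A_y\widehat F(\cdot|x)}{h^{1+\vartheta}},\qquad
\widehat F(u|x)=\frac1{nh^d}\sum_{i=1}^n\widehat\ell_x(x_i)\mathbb 1(y_i\le u),
$$
with an arbitrary value when a matrix is singular.

CCJM state two main theorems, a uniform concentration bound (their Theorem 1) and a strong approximation (their Theorem 2). We reprove both, using two observations.

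First, the estimator is linearized by treating the first-stage residual as a fixed function of $u$ with a known modulus of oscillation. The second stage is then a Riemann sum. The dependence between the two stages, which leads CCJM to a degenerate $U$-statistic, plays no role.

Second, the equivalent kernel is Lipschitz at scale $h$, so one partition suffices for the coupling. Write
$$N=nh^{1+d}$$
for the effective sample size. Up to logarithms, averaging the kernel over cubes of side $\varepsilon h$ costs $\varepsilon$, and replacing each cube count by its own Gaussian variable costs $(N\varepsilon^{1+d})^{-1/2}$. The two costs balance at $N^{-1/(d+3)}$, which is at most the order $N^{-1/(2d+2)}$ obtained by CCJM.

One qualification is needed. The strong approximation in [4] is stated for all $N/\log n\to\infty$, but it is false when $N=o(\log^{1+1/d}n)$. Our Theorem 2 covers the whole range with one extra term, which the original rate absorbs when $N\gtrsim\log^{1+1/d}n$. Theorem 3 shows that this term cannot be removed.

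Section 2 states the results and Section 3 concludes. All proofs are in the Appendix.

### 1.1. Related literature

The proof in [4] linearizes the estimator using the exponential inequality of Giné, Latała and Zinn [9] and decoupling [8]. It then establishes a uniform covering number bound and a total variation bound in order to apply the theorem of Rio [14], which rests on the construction of Komlós, Major and Tusnády [11]. Cattaneo and Yu [6] showed that Lipschitz continuity improves Rio's rates. Their exponents for kernel density estimators are better than ours, but their proof also uses the dyadic construction. Yurinskii's method avoids that construction. However, for skewed summands and a Gaussian target it gives the exponent $1/6$ even in fixed dimension (see [5]), whereas $1/4$ is needed here when $d=1$.

Our ingredients are classical. Coupling cell counts on one partition goes back to Csörgő and Révész [7]; see also Révész [12]. Poisson–normal couplings of counts also appear in Brown, Carter, Low and Zhang [3]. The use of Lipschitz continuity to reduce the projection error is taken from [6], and our oscillation bound is of the kind studied by Stute [15]. Lemma 5 is a version of known normal bounds for the Poisson law, such as that of Bohman [1]. We prove it by the sign-change method of Zubkov and Serov [16]; see also Harremoës [10]. The mechanism behind Theorem 3 is Cramér's skewness correction. Our contribution is to show that these single-scale tools suffice for the theorems of [4].

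### 1.2. Notation and assumptions

An evaluation point is $t=(y,x)\in[0,1]^{1+d}$, and a generic data point is $(a,b)$. Set $W_y=[y-h,y+h]\cap[0,1]$ and $\operatorname{osc}_I\varphi=\sup_{u,u'\in I}|\varphi(u)-\varphi(u')|$. For a function $g$ of one observation, write $\mathbb Eg=\mathbb Eg(z_1)$ and $\|g\|^2=\mathbb Eg^2$.

Following [4], $a_n\lesssim_{\mathtt{TC}}b_n$ means that for every $c_1>0$ there is $c_2$ with $\mathbb P[a_n\ge c_2b_n]=O(n^{-c_1})$. Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $c_1$ and on the model, but not on $n$, $h$ or $t$. Throughout, $n$ is sufficiently large.

The assumptions are those of [4].

**Assumption 1 (Distribution).** The density of $z_i$ is continuous and strictly positive on $[0,1]^{1+d}$. The derivatives of $f(y|x)$ in $y$ up to order $\mathfrak p$, and of $f^{(\vartheta)}(y|x)$ in $x$ up to order $\mathfrak p-\vartheta$, exist and are continuous.

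**Assumption 2 (Kernel).** The kernel $K$ is an even probability density that is Lipschitz on $\mathbb R$ and vanishes outside $[-1,1]$.

In particular, the marginal and conditional densities are bounded above and away from zero.

## 2. Main results

### 2.1. Uniform probability concentration and stochastic linearization

Our first result is Theorem 1 of [4], unchanged. Its proof needs no linearization.

**Theorem 1 (Probability concentration).** *Under Assumptions 1 and 2, if $h\to0$ and $N/\log n\to\infty$, then*
$$
\sup_{y,x}\big|\widehat f^{(\vartheta)}(y|x)-f^{(\vartheta)}(y|x)\big|\lesssim_{\mathtt{TC}}h^{\mathfrak p-\vartheta}+\sqrt{\frac{\log n}{nh^{1+d+2\vartheta}}}.
$$

For the distributional results, define
$$
g_t(a,b)=\ell_x(b)\{k_y(a)-\mu_y(b)\},\qquad k_y(a)=A_y\mathbb 1(a\le\cdot),\qquad \mu_y(b)=A_yF(\cdot|b).
$$
The equivalent kernel of [4] is $h^{-1-d-\vartheta}g_t$. The scaled estimation error and its linear approximation are
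$$
\widehat{\mathbb D}(t)=\sqrt N\,h^\vartheta\{\widehat f^{(\vartheta)}(y|x)-f^{(\vartheta)}(y|x)\},\qquad
\bar{\mathbb D}(t)=\frac1{\sqrt N}\sum_{i=1}^ng_t(z_i).
$$

**Lemma 1 (Stochastic linearization).** *Let $\eta=\sqrt{\log n/(nh)}$. Under the conditions of Theorem 1,*
$$
\sup_t|\widehat{\mathbb D}(t)-\bar{\mathbb D}(t)|\lesssim_{\mathtt{TC}}\sqrt Nh^{\mathfrak p}+\sqrt{\eta\log n}+\frac{\sqrt h\log n}{\sqrt N}+\min\Big\{\frac{\log n}{\sqrt N},\ \eta\sqrt N\Big\}.
$$

This remainder can be larger than the one in Lemma 1 of [4], but it suffices for the strong approximation.

### 2.2. Strong approximation

The next lemma takes the place of Rio's theorem.

**Lemma 2 (Coupling on one partition).** *Partition $[0,1]^{1+d}$ into finitely many cells with probabilities $\pi_j>0$, and put $m=n\min_j\pi_j$. Let $\Pi g$ be the conditional expectation of $g$ given the cell. On an enlarged probability space there is a centered Gaussian process $\Gamma$, indexed by bounded measurable functions and with covariance $\mathbb E[gg']$, that has the following property. For each such $g$ with $\mathbb Eg=0$ and each $1\le s\le n$, with probability at least $1-10e^{-s}$,*
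$$
\Big|\sum_{i=1}^ng(z_i)-\sqrt n\,\Gamma(g)\Big|\le C\sqrt{ns}\,\Big\{\|g-\Pi g\|+\frac{\|g\|}{\sqrt m}+\Big(\frac sn\Big)^{1/4}\|g\|\Big\}+Cs\|g\|_\infty,
$$
*where $C$ is an absolute constant.*

Let $\sigma_t=h^{-(1+d)/2}\|g_t\|$. The variance used for standardization in [4] is $\mathsf V_\vartheta(t)=\sigma_t^2/(Nh^{2\vartheta})$. Hence the standardized process and the correlation function considered there are
$$
\widehat{\mathbb S}_\vartheta(t)=\frac{\widehat{\mathbb D}(t)}{\sigma_t},\qquad
\rho_\vartheta(t,t')=\frac{\mathbb E[g_tg_{t'}]}{\|g_t\|\,\|g_{t'}\|}.
$$

**Theorem 2 (Strong approximation).** *Under Assumptions 1 and 2, suppose that $nh^{1+d+2\mathfrak p}\to0$ and $N/\log n\to\infty$. On an enlarged probability space there is a centered Gaussian process $\mathbb G_\vartheta$, with continuous paths, unit variance and correlation $\rho_\vartheta$, such that*
$$
\sup_t|\widehat{\mathbb S}_\vartheta(t)-\mathbb G_\vartheta(t)|\lesssim_{\mathtt{TC}}\mathtt r_*:=\sqrt{nh^{1+d+2\mathfrak p}}+\frac{\sqrt{\log n}}{N^{1/(d+3)}}+\frac{\log n}{\sqrt N}.
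$$

The rate stated in Theorem 2 of [4] is
$$
\mathtt r_{\mathtt{SA}}=\sqrt{nh^{1+d+2\mathfrak p}}+\frac{\sqrt{\log n}}{N^{1/(2d+2)}}.
$$
Since $d+3\le2d+2$, the second term of $\mathtt r_*$ is at most the second term of $\mathtt r_{\mathtt{SA}}$. The same is true of the third term exactly when $N^{d/(d+1)}\ge\log n$. Therefore
$$
\mathtt r_*\lesssim\mathtt r_{\mathtt{SA}}\qquad\text{whenever}\qquad N\gtrsim\log^{1+1/d}n. \tag{1}
$$
This includes every case in which $\mathtt r_{\mathtt{SA}}$ is bounded, because boundedness forces $N\gtrsim\log^{1+d}n$.

### 2.3. A lower bound

The restriction in (1) is necessary.

**Theorem 3 (Lower bound).** *Let $z_i$ be uniform on $[0,1]^{1+d}$, let $K$ satisfy Assumption 2, and take $\vartheta=0$, $\mathfrak p=1$ and $t_0=(1/2,\dots,1/2)$. Suppose that $N/\log n\to\infty$ and $N=o(\log^3n)$. If a copy of $\widehat{\mathbb S}_0(t_0)$ can be coupled to a standard normal variable with error $\lesssim_{\mathtt{TC}}r_n$, then $r_n\gtrsim\log n/\sqrt N$.*

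This example satisfies all hypotheses of Theorem 2 of [4]. If in addition $N=o(\log^{1+1/d}n)$, then $\mathtt r_{\mathtt{SA}}=o(\log n/\sqrt N)$, so the conclusion of that theorem fails. The discrepancy can be traced to the last display of Appendix A.6 of [4]. After standardization, that display contains a term $\log^{3/2}n/\sqrt N$, which is absent from $\mathtt r_{\mathtt{SA}}$.

## 3. Conclusion

The uniform theory of the CCJM estimator can be developed at a single scale. An oscillation bound gives concentration, a Riemann sum gives linearization, and independent Poisson counts give the Gaussian process. The resulting approximation is at least as accurate as the original one wherever (1) applies, and Theorem 3 accounts for the remaining bandwidths. We do not claim that the exponent $1/(d+3)$ is optimal, and we have not revisited covariance estimation.

## Appendix

Bernstein's inequality, Kolmogorov's criterion and two technical lemmas are collected in Appendix A.7.

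### A.1. Proof of Theorem 1

For $h\le1/2$, the rescaled support around any evaluation point contains $[0,1]$ or $[-1,0]$ in each coordinate. The kernel is positive on an open subset of each of these intervals. Hence $\mathbf S_y$, $\mathbf S_x$ and their inverses are uniformly bounded.

Fix $c_1>0$. By Lemma 4, outside an event of probability $O(n^{-c_1})$,
$$
|\widehat{\mathbf S}_y-\mathbf S_y|\lesssim\eta,\qquad
|\widehat{\mathbf S}_x-\mathbf S_x|\lesssim\sqrt{\frac{\log n}{nh^d}} \tag{2}
$$
for all $y,x$. Both bounds tend to zero, so they also hold for the differences of the inverses.

Define the residual processes
$$
\mathbf R_x(u)=\frac1{\sqrt N}\sum_{i=1}^n\mathbf q_x(x_i)L_x(x_i)\{\mathbb 1(y_i\le u)-F(u|x_i)\},
$$
$$
R_x=\mathbf e_0^\intercal\mathbf S_x^{-1}\mathbf R_x,\qquad
\widehat R_x=\mathbf e_0^\intercal\widehat{\mathbf S}_x^{-1}\mathbf R_x.
$$
For $0\le u'-u\le2\varepsilon h$ and $\varepsilon\le1$, apply Lemma 4 to the coordinates of
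$$
\mathbf q_x(b)L_x(b)\mathbb 1(u<a\le u')\qquad\text{and}\qquad\mathbf q_x(b)L_x(b)\{F(u'|b)-F(u|b)\}.
$$
These two functions have the same mean, and their second moments are $O(\varepsilon h^{1+d})$. Thus, outside another event of probability $O(n^{-c_1})$,
$$
\operatorname{osc}_I\mathbf R_x\lesssim\sqrt{\varepsilon\log n}+\frac{\log n}{\sqrt N} \tag{3}
$$
for all $x$, all $\varepsilon\in(0,1]$ and all intervals $I$ of length at most $2\varepsilon h$. The rest of the proof is deterministic.

By their definitions, the operators reproduce polynomials:
$$
\begin{aligned}
A_y\varphi=\widehat A_y\varphi&=h^{1+\vartheta}\varphi^{(1+\vartheta)}(y)&&\text{if }\deg\varphi\le\mathfrak p,\\
B_x\psi=\widehat B_x\psi&=\psi(x)&&\text{if }\deg\psi\le\mathfrak q.
\end{aligned} \tag{4}
$$
Also $|w_y|+|\widehat w_y|\lesssim K_y$ and $|\ell_x|+|\widehat\ell_x|\lesssim L_x$. The quantities $h^{-1}\int K_y\,d\widehat F_Y$ and $h^{-d}\int L_x\,d\widehat F_X$ are entries of $\widehat{\mathbf S}_y$ and $\widehat{\mathbf S}_x$, and so are bounded. Each of the four operators is therefore integration against a signed measure of bounded total variation, carried by the relevant window. Since $A_y$ and $\widehat A_y$ annihilate constants,
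$$
|A_y\varphi|+|\widehat A_y\varphi|\lesssim\operatorname{osc}_{W_y}\varphi. \tag{5}
$$

Taylor expansion in $y$, with $b$ fixed, and (4) give
$$
\widehat A_yF(\cdot|b)=h^{1+\vartheta}f^{(\vartheta)}(y|b)+O(h^{\mathfrak p+1}), \tag{6}
$$
and the same holds for $A_y$. Taylor expansion in $x$ gives
$$
\widehat B_xf^{(\vartheta)}(y|\cdot)=f^{(\vartheta)}(y|x)+O(h^{\mathfrak p-\vartheta}).
$$
Substituting the identity $\widehat F(u|x)=\widehat B_xF(u|\cdot)+hN^{-1/2}\widehat R_x(u)$ into the estimator, we obtain
$$
\widehat{\mathbb D}(t)=\widehat A_y\widehat R_x+O(\sqrt Nh^{\mathfrak p}). \tag{7}
$$
By (5), and by (3) with $\varepsilon=1$, the first term is $O(\sqrt{\log n})$. Dividing by $\sqrt Nh^\vartheta$ proves the theorem. ∎

### A.2. Proof of Lemma 1

In addition to (2) and (3), we use two further consequences of Lemma 4. Note that $\log n/n=\eta^2h$. Outside an event of probability $O(n^{-c_1})$,
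$$
|\widehat F_Y(I)-F_Y(I)|\lesssim\eta^{3/2}h,\qquad
\sum_{i=1}^nL_x(x_i)\mathbb 1(y_i\in W_y)\lesssim N \tag{8}
$$
for all $y,x$ and all intervals $I$ of length at most $2\eta h$.

Put $\varphi=R_x-R_x(y)$, so that $\sup_{W_y}|\varphi|\lesssim\sqrt{\log n}$ by (3). Since $\bar{\mathbb D}(t)=A_yR_x$, equation (7) reduces the problem to bounding
$$
\widehat A_y\widehat R_x-A_yR_x
=\underbrace{\widehat A_y(\widehat R_x-R_x)}_{\rm(I)}
+\underbrace{\frac1h\int(\widehat w_y-w_y)\varphi\,d\widehat F_Y}_{\rm(II)}
+\underbrace{\frac1h\int w_y\varphi\,d(\widehat F_Y-F_Y)}_{\rm(III)}.
$$
By (2), (3) and (5),
$$
|{\rm(I)}|\lesssim\sqrt{\frac{\log n}{nh^d}}\sqrt{\log n}=\frac{\sqrt h\log n}{\sqrt N},\qquad
|{\rm(II)}|\lesssim\eta\sqrt{\log n}.
$$

For (III), split $W_y$ into $\lceil1/\eta\rceil$ intervals $I$ of equal length. By (8), each has mass $O(\eta h)$ under both measures. Replacing $w_y\varphi$ by one of its values on $I$ gives
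$$
\frac1h\Big|\int_Iw_y\varphi\,d(\widehat F_Y-F_Y)\Big|\lesssim\eta\operatorname{osc}_I(w_y\varphi)+\eta^{3/2}\sqrt{\log n}.
$$
The function $w_y$ is bounded and has Lipschitz constant $O(1/h)$, so $\operatorname{osc}_I(w_y\varphi)\lesssim\operatorname{osc}_IR_x+\eta\sqrt{\log n}$. Summing over $I$ yields
$$
|{\rm(III)}|\lesssim\eta\sum_I\operatorname{osc}_IR_x+\sqrt{\eta\log n}.
$$
By (3) with $\varepsilon=\eta$, the first term is $O(\sqrt{\eta\log n}+\log n/\sqrt N)$.

That term is also $O(\eta\sqrt N)$. Indeed, $\sum_I\operatorname{osc}_IR_x$ is at most the total variation of $R_x$ on $W_y$. By (2) and (8), this variation is bounded by a constant times
$$
\frac1{\sqrt N}\sum_{i=1}^nL_x(x_i)\{\mathbb 1(y_i\in W_y)+h\}\lesssim\sqrt N.\qquad∎
$$

### A.3. Properties of the equivalent kernel

**Lemma 3.** *Under Assumptions 1 and 2, the following hold uniformly in $t,t'$ as $h\to0$.*

1. *$\mathbb Eg_t=0$, $\|g_t\|_\infty\lesssim1$ and $\|g_t-g_{t'}\|_\infty\lesssim|t-t'|/h$.*
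2. *$\sigma_t$ is bounded above and away from zero.*
3. *If $\Pi$ corresponds to a partition into cubes of side at most $\varepsilon h$, where $\varepsilon\le1$, then $\|g_t-\Pi g_t\|\lesssim(\varepsilon+h^{\mathfrak p})h^{(1+d)/2}$.*

*Proof.* The function $k_y(a)=h^{-1}\int_a^1w_y\,dF_Y$ is bounded and has Lipschitz constant $O(1/h)$. It vanishes outside $W_y$, because $A_y$ annihilates constants. Likewise, $\ell_x$ is bounded, has Lipschitz constant $O(1/h)$, and vanishes outside a cube of side $2h$. By Fubini's theorem, $\mu_y(b)=\mathbb E[k_y(y_1)\mid x_1=b]$.

*Part 1.* The first two claims follow from these facts. The integrands defining $\mathbf S_y$ and $\mathbf S_{y'}$ differ by $O(|y-y'|/h)$, and only on $W_y\cup W_{y'}$, which has probability $O(h)$. Thus $\mathbf S_y$, its inverse and $w_y$ have Lipschitz constant $O(1/h)$ in $y$. The same argument applies next to $k_y$ and $\mu_y$, and to $\mathbf S_x$ and $\ell_x$ as functions of $x$.

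*Part 2.* We have
$$
\|g_t\|^2=\mathbb E\big[\ell_x(x_1)^2\operatorname{Var}(k_y(y_1)\mid x_1)\big]\lesssim h^{1+d}.
$$
For the lower bound, take $\varphi(u)=((u-y)/h)^{1+\vartheta}$ and write $\varphi(u)=\varphi(0)+\int_0^1\mathbb 1(a\le u)\varphi'(a)\,da$. By (4),
$$
(1+\vartheta)!=A_y\varphi=\int_{W_y}k_y\varphi'\le\frac{1+\vartheta}h\int|k_y|.
$$
Cauchy–Schwarz on $W_y$ gives $\int k_y^2\ge h/2$. As the conditional density is bounded below,
$$
\operatorname{Var}(k_y(y_1)\mid x_1)\gtrsim\min_c\int_0^1(k_y-c)^2=\int k_y^2-O(h^2)\gtrsim h.
$$
Finally, (4) gives $\mathbb E\ell_x(x_1)=h^d$, so Cauchy–Schwarz gives $\mathbb E\ell_x(x_1)^2\gtrsim h^d$.

*Part 3.* By (6),
$$
g_t(a,b)=\ell_x(b)k_y(a)-h^{1+\vartheta}\ell_x(b)f^{(\vartheta)}(y|b)+O(h^{\mathfrak p+1})\ell_x(b).
$$
The first term oscillates by $O(\varepsilon)$ on each cell and vanishes outside cells of total probability $O(h^{1+d})$. The second oscillates by $O(\varepsilon h)$ on each cell and vanishes outside cells of total probability $O(h^d)$. The third has norm $O(h^{\mathfrak p+1+d/2})$, and $g\mapsto g-\Pi g$ is a contraction. Adding the three bounds proves the claim. ∎

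### A.4. Proof of Lemma 2

Extend the sample to an infinite independent sequence, and let $M$ be an independent Poisson variable with mean $n$. Let $X_j$ count the points among $z_1,\dots,z_M$ that lie in cell $j$. These counts are independent Poisson variables with means $n\pi_j$; denote their distribution functions by $H_j$.

Take uniform variables $U_j$, independent of each other and of all the above. With $\Phi$ the standard normal distribution function, put
$$
Z_j=\Phi^{-1}\big(H_j(X_j-1)+U_j\{H_j(X_j)-H_j(X_j-1)\}\big).
$$
The $Z_j$ are independent and standard normal. The errors $\Delta_j=X_j-n\pi_j-\sqrt{n\pi_j}Z_j$ are independent and centered. By Lemma 5, $|\Delta_j|\le3/2+Z_j^2/4$, so $\mathbb Ee^{|\Delta_j|}$ is bounded by an absolute constant.

Let $\Gamma'$ be a further independent centered Gaussian process with covariance $\mathbb E[gg']$. Writing $\bar g_j$ for the value of $\Pi g$ on cell $j$, define
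$$
\Gamma(g)=\sum_j\bar g_j\sqrt{\pi_j}Z_j+\Gamma'(g-\Pi g).
$$
Since $\Pi$ is an orthogonal projection, $\Gamma$ has the required covariance.

If $\mathbb Eg=0$, then $\sum_j\bar g_j\pi_j=0$, and hence
$$
\begin{aligned}
\sum_{i\le n}g(z_i)-\sqrt n\,\Gamma(g)
={}&\Big\{\sum_{i\le n}g(z_i)-\sum_{i\le M}g(z_i)\Big\}+\sum_{i\le M}(g-\Pi g)(z_i)\\
&+\sum_j\bar g_j\Delta_j-\sqrt n\,\Gamma'(g-\Pi g).
\end{aligned}
$$
Each of the following five bounds fails with probability at most $2e^{-s}$, and all constants are absolute.

Since $M$ is distributed as a sum of $n$ independent Poisson variables with mean one, Bernstein's inequality gives $|M-n|\lesssim\sqrt{ns}$. In particular, $M\lesssim n$.

Conditionally on such an $M$, the first two terms are sums of $|M-n|$ and of $M$ independent, centered, bounded variables. By Bernstein's inequality, they are at most constant multiples of
$$
(ns)^{1/4}\sqrt s\,\|g\|+s\|g\|_\infty\qquad\text{and}\qquad\sqrt{ns}\,\|g-\Pi g\|+s\|g\|_\infty,
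$$
respectively.

For the third term, note that $\sum_j\bar g_j^2\le n\|g\|^2/m$. Bernstein's inequality bounds this term by a constant times $\sqrt{ns/m}\,\|g\|+s\|g\|_\infty$.

The last term is Gaussian and is at most $\sqrt{2ns}\,\|g-\Pi g\|$ in absolute value. Adding the bounds completes the proof. ∎

### A.5. Proof of Theorem 2

Set $\varepsilon=N^{-1/(d+3)}$. The bandwidth condition implies $h\log n\to0$. Thus $\eta^2=h^d\log n/N\le1/N$, and
$$
(\log n/n)^{1/4}\le\sqrt\eta\le N^{-1/4}\le\varepsilon. \tag{9}
$$
Lemma 1 therefore gives $\sup_t|\widehat{\mathbb D}(t)-\bar{\mathbb D}(t)|\lesssim_{\mathtt{TC}}\mathtt r_*$.

Apply Lemma 2 to the partition into cubes of side $1/\lceil1/(\varepsilon h)\rceil$. For this partition, $m\gtrsim N\varepsilon^{1+d}=\varepsilon^{-2}$. Put $\bar{\mathbb G}(t)=h^{-(1+d)/2}\Gamma(g_t)$. By Lemma 3 and (9), for each fixed $t$ and $c\ge1$,
$$
|\bar{\mathbb D}(t)-\bar{\mathbb G}(t)|\le C_c\Big\{(\varepsilon+h^{\mathfrak p})\sqrt{\log n}+\frac{\log n}{\sqrt N}\Big\}\lesssim\mathtt r_* \tag{10}
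$$
with probability at least $1-10n^{-c}$. The constant $C_c$ does not depend on $t$.

It remains to make (10) uniform. Fix $c_1>0$. Lemma 3(1) shows that $\bar{\mathbb D}$ has Lipschitz constant $O(n^2)$ and that
$$
\mathbb E|\bar{\mathbb G}(t)-\bar{\mathbb G}(t')|^2\lesssim h^{-3-d}|t-t'|^2\le n^2|t-t'|^2.
$$
Choose the continuous version of $\bar{\mathbb G}$ supplied by Kolmogorov's criterion. By Markov's inequality, outside an event of probability $O(n^{-c_1})$,
$$
|\bar{\mathbb G}(t)-\bar{\mathbb G}(t')|\le n^{1+c_1}|t-t'|^{1/2}\qquad\text{for all }t,t'.
$$
Rounding $t$ to a grid of mesh $n^{-2c_1-4}$ then changes both processes by $O(1/n)$. The grid has polynomially many points, so a union bound in (10), with $c$ large, gives
$$
\sup_t|\bar{\mathbb D}(t)-\bar{\mathbb G}(t)|\lesssim_{\mathtt{TC}}\mathtt r_*.
$$
The coupling itself does not depend on $c_1$.

Finally, $\mathbb G_\vartheta(t)=\bar{\mathbb G}(t)/\sigma_t$ has unit variance and correlation $\rho_\vartheta$. Lemma 3(2) completes the proof. ∎

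### A.6. Proof of Theorem 3

Write $g=g_{t_0}$ and $T=\sum_{i\le n}g(z_i)/(\sqrt n\|g\|)$. Here $h=n^{-1/(1+d)+o(1)}$ and $\eta\le h^{d/2}$. Using the second entry of the minimum in Lemma 1, we get
$$
|\widehat{\mathbb S}_0(t_0)-T|\lesssim_{\mathtt{TC}}1/\log n.
$$
Draw a standard normal variable $G$ from its conditional law given $\widehat{\mathbb S}_0(t_0)$ under the assumed coupling. Then, for some constant $C$,
$$
\mathbb P\big[|T-G|>C(r_n+1/\log n)\big]=O(n^{-4}). \tag{11}
$$

For the uniform distribution and $(y,x)=t_0$, direct computation gives
$$
g(a,b)=L_x(b)\Big\{K^*\Big(\frac{a-y}h\Big)-h\Big\},\qquad
K^*(u)=\frac{\int_{|u|}^\infty vK(v)\,dv}{\int v^2K(v)\,dv}\ge0.
$$
Consequently $\mathbb Eg^j=(\gamma_j+O(h))h^{1+d}$ for $j=2,3,4$, where $\gamma_j=\int (K^*)^j\int L^j>0$.

Let $\tau=\sqrt{\log n}$ and $\lambda=\tau/(\sqrt n\|g\|)$. Then $\lambda$ is of order $\tau/\sqrt N$ and tends to zero. Since $g$ is bounded and centered, Taylor expansion gives
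$$
\begin{aligned}
\log\mathbb Ee^{\tau T}
&=n\log\Big\{1+\frac{\lambda^2}2\mathbb Eg^2+\frac{\lambda^3}6\mathbb Eg^3+O(\lambda^4h^{1+d})\Big\}\\
&=\frac{\tau^2}2+(\gamma+o(1))\frac{\tau^3}{\sqrt N},\qquad \gamma=\frac{\gamma_3}{6\gamma_2^{3/2}}>0.
\end{aligned}
$$
The same expansion at $2\tau$ gives $\mathbb Ee^{2\tau T}=n^{2+o(1)}$.

Now split $\mathbb Ee^{\tau T}$ according to the event in (11), and apply Cauchy–Schwarz on that event:
$$
\mathbb Ee^{\tau T}\le\exp\Big\{\frac{\tau^2}2+C\tau\Big(r_n+\frac1{\log n}\Big)\Big\}+n^{-1+o(1)}.
$$
Comparing the last two displays yields $(\gamma+o(1))\tau^3/\sqrt N\le C\tau r_n+o(1)$. Since $\tau^3/\sqrt N\to\infty$, it follows that $r_n\gtrsim\tau^2/\sqrt N$. ∎

### A.7. Technical lemmas

We quote two textbook results.

**Bernstein's inequality** ([2], Theorem 2.10). *Let $\xi_i$ be independent and centered, with $\sum_i\mathbb E|\xi_i|^k\le k!\,v\beta^{k-2}/2$ for all integers $k\ge2$. Then, for $s>0$,*
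$$
\mathbb P\Big[\Big|\sum_i\xi_i\Big|>\sqrt{2vs}+\beta s\Big]\le2e^{-s}.
$$

The hypothesis holds if $|\xi_i|\le\beta$ and $v=\sum_i\mathbb E\xi_i^2$. It also holds if $\xi_i=a_i\Delta_i$ with $\mathbb Ee^{|\Delta_i|}\le C$, on taking $v=2C\sum_ia_i^2$ and $\beta=\max_i|a_i|$.

**Kolmogorov's criterion** ([13], Theorem I.2.1 and its proof, Gaussian case). *A centered Gaussian process $\xi$ on $[0,1]^k$ with $\mathbb E|\xi_t-\xi_{t'}|^2\le\Lambda^2|t-t'|^2$ has a version such that*
$$
\mathbb E\sup_{t\ne t'}\frac{|\xi_t-\xi_{t'}|}{|t-t'|^{1/2}}\le C_k\Lambda.
$$

**Lemma 4 (Uniform Bernstein bound).** *Let Assumption 1 hold and fix $k$. Let $\psi_\alpha$, $\alpha\in[0,1]^k$, be measurable functions, possibly depending on $n$, with $\|\psi_\alpha\|_\infty\lesssim1$ and $\|\psi_\alpha-\psi_{\alpha'}\|_\infty\lesssim n|\alpha-\alpha'|$. Fix $c_1>0$. With probability $1-O(n^{-c_1})$,*
$$
\Big|\sum_{i=1}^n\{g(z_i)-\mathbb Eg\}\Big|\lesssim\|g\|\sqrt{n\log n}+\log n
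$$
*simultaneously for all $g(a,b)=\psi_\alpha(a,b)\mathbb 1(a\in I)$, where $\alpha\in[0,1]^k$ and $I\subset[0,1]$ is an interval.*

In every application above, the Lipschitz constant is $O(1/h)$, and $1/h\le n$.

*Proof.* Let $\delta=n^{-c_1-2}$. When $\alpha$ and the endpoints of $I$ lie on a grid of mesh $\delta$, the claim follows from Bernstein's inequality and a union bound over polynomially many functions.

The density of $y_i$ is bounded, so with probability $1-O(n^2\delta)$ no two $y_i$ are within distance $\delta$. On this event, rounding $\alpha$ and the endpoints to the grid changes the indicator for at most two observations, and changes $\psi_\alpha$ by $O(1/n)$. Hence $\sum_ig(z_i)$, $n\mathbb Eg$ and $n\|g\|^2$ each change by $O(1)$. ∎

**Lemma 5 (Poisson and normal quantiles).** *Let $H_\lambda$ be the Poisson distribution function with mean $\lambda>0$. If an integer $k\ge0$ and a real number $z$ satisfy $H_\lambda(k-1)<\Phi(z)\le H_\lambda(k)$, then*
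$$
-\frac32\le k-\lambda-\sqrt\lambda\,z\le1+\frac{z^2}4.
$$

*Proof.* We first show that, for every integer $k\ge0$,
$$
\Phi\big(2\sqrt k-2\sqrt\lambda\big)\le H_\lambda(k)\le\Phi\Big(\frac{k+3/2-\lambda}{\sqrt\lambda}\Big). \tag{12}
$$
Fix $k$ and put $c=k+3/2$. Let $\zeta_1(\lambda)$ and $\zeta_2(\lambda)$ be the two arguments of $\Phi$ in (12); both decrease in $\lambda$. Set $D_j(\lambda)=H_\lambda(k)-\Phi(\zeta_j(\lambda))$.

Since $\partial_\lambda H_\lambda(k)=-e^{-\lambda}\lambda^k/k!$, the derivative $D_j'$ has the sign of $Q_j-1$, where
$$
Q_j(\lambda)=k!\,e^\lambda\lambda^{-k}\,\Phi'(\zeta_j(\lambda))\,|\zeta_j'(\lambda)|.
$$
Using $|\zeta_1'|=\lambda^{-1/2}$ and $|\zeta_2'|=(c+\lambda)/(2\lambda^{3/2})$, we find
$$
(\log Q_1)'=-\Big(1-\sqrt{\frac k\lambda}\Big)^2-\frac1{2\lambda}<0,\qquad
(\log Q_2)'=\frac12\Big(1-\frac c\lambda\Big)^2+\frac1{c+\lambda}>0.
$$
Thus $D_1'$ can change sign only from positive to negative, and $D_2'$ only from negative to positive. Both $D_j$ vanish at infinity, while $D_1(0+)\ge0$ and $D_2(0+)=0$. Hence $D_1\ge0\ge D_2$, which is (12).

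The upper bound in (12) gives $\sqrt\lambda z\le k+3/2-\lambda$, which is the first inequality of the lemma. For $k\ge1$, the lower bound in (12), applied at $k-1$, gives $\sqrt{k-1}<\sqrt\lambda+z/2$. Therefore $k\le1+(\sqrt\lambda+z/2)^2$, and this also holds trivially for $k=0$. Expanding the square gives the second inequality. ∎
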